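\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A short proof of the dual central point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n$ hyperplanes in general position in $\R^d$ there is a point from which every ray meets at least $n/(d+1)$ of them. We derive this directly from the fact that a cube does not retract onto its boundary. We also give short proofs of the measure, transversal and Tverberg type versions of this theorem.
\end{abstract}

\subjclass[2020]{52A35, 52C35, 55M20}
\keywords{Central point theorem, regression depth, Tverberg's theorem}

\maketitle

\section{Introduction}

Two classical results on finite point sets stand behind this paper. The first goes back to Neumann and Rado~\cite{neumann,rado}.

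\begin{thm*}[The central point theorem]
Given $n$ points in $\R^d$, one can find a point $x$ such that each closed halfspace containing $x$ contains at least $n/(d+1)$ of them.
\end{thm*}

The second, from~\cite{tverberg}, strengthens the first.

\begin{thm*}[Tverberg's theorem]
Any $(d+1)(r-1)+1$ points in $\R^d$ can be split into $r$ groups whose convex hulls share a point.
\end{thm*}

Karasev~\cite{karasev} established analogues of these theorems in which points are replaced by hyperplanes and halfspaces by rays. The principal one is the dual central point theorem. Our aim is a proof of it that takes half a page and needs nothing beyond the no-retraction theorem. The other four main results of~\cite{karasev} are then proved as well, and no lemma proved in that paper is used.

The contents are as follows.

\begin{itemize}
\item Section~\ref{results} states the theorems and compares our arguments with the earlier ones.
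\item Section~\ref{mainproof} proves the dual central point theorem. It is independent of everything after it.
\item Section~\ref{measures} treats measures and transversals.
\item Sections~\ref{constr} and~\ref{tvproofs} treat the Tverberg type theorems.
\item Section~\ref{questions} lists two questions.
\end{itemize}

\section{Main results}
\label{results}

Hyperplanes in $\R^d$ are in \emph{general position} if every $d$ of them meet in a single point and no $d+1$ of them meet. Thus any $d$ of their normals are linearly independent. A ray contains its starting point.

\begin{thm}[The dual central point theorem]
\label{main}
For any $n$ hyperplanes in general position in $\R^d$ there is a point from which every ray meets at least
$$
\left\lceil\frac{n}{d+1}\right\rceil=\left\lfloor\frac{n+d}{d+1}\right\rfloor
$$
of the hyperplanes.
\end{thm}

In the language of regression depth this bound was conjectured by Rousseeuw and Hubert~\cite{rh}, and it has several proofs. Amenta, Bern, Eppstein and Teng~\cite{abet} smooth the data, choose an approximate central point continuously, and apply Brouwer's theorem. Mizera~\cite{mizera} uses the degree of set-valued vector fields. The proof in~\cite{karasev} combines Helly's theorem, a continuous selection, Brouwer's theorem, a limit argument, and a theorem of Aharoni, Duchet and Wajnryb~\cite{adw} on convex bodies invariant under projections. Later proofs go through a Tverberg type theorem for primes~\cite{karasevpi}, the topological central point theorem~\cite{km}, or the topological Helly theorem or vector bundles~\cite{ss}. Some of these works also cover degenerate arrangements, with a modified count; we keep to the statement of~\cite{karasev}.

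Schnider and Sober\'on~\cite{ss} also give a variational argument. In the arXiv version, the distance from a point $q$ to the convex hull of its projections onto some hyperplanes is differentiated as if the projections did not move with $q$. For the two coordinate axes and $q=(s,t)$ with $s,t>0$, this distance is $st/\sqrt{s^2+t^2}$. Its gradient is parallel to $(t^3,s^3)$, while the formula used there gives the direction $(t,s)$. We were not able to complete that step.

Our proof labels each vertex of a triangulation by a direction in which few hyperplanes are met. Looking for a zero of a field of such directions is close in spirit to~\cite{mizera}, and to Greenberg's theorem on supermajority voting~\cite{greenberg}. A count over $d+1$ rays similar to ours appears in~\cite{ss}. The simplification comes from two choices: the triangulation refines the arrangement, and each boundary vertex is labelled by itself. With these choices no central point, convexity theorem, continuous selection, invariant body or limit is needed.

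The next two theorems concern measures on the manifold of affine $k$-flats in $\R^d$, where $0\le k\le d-1$. In~\cite{karasev} they are stated for compactly supported measures; our proof does not need this assumption.

\begin{thm}
\label{meas}
Let $\mu$ be an absolutely continuous probability measure on the hyperplanes of $\R^d$. There is a point such that, for every ray from it, the hyperplanes meeting the ray have measure at least $1/(d+1)$.
\end{thm}

A \emph{half-flat bounded by} a flat $L$ is a set $L+\{tu: t\ge 0\}$, where $u$ is a unit vector orthogonal to $L$.

\begin{thm}[The dual central transversal theorem]
\label{trans}
Let $\mu_1,\dots,\mu_{d-k}$ be absolutely continuous probability measures on the $k$-flats of $\R^d$. There is a $(d-k-1)$-flat $L$ such that, for every half-flat $M$ bounded by $L$ and every $i$, the $k$-flats meeting $M$ have $\mu_i$-measure at least $1/(k+2)$.
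\end{thm}

Any $d+1$ hyperplanes in general position bound a unique simplex, whose vertices are the intersections of $d$ of them.

\begin{thm}[The dual Tverberg theorem]
\label{tv}
Let $r$ be a prime power. Any $(d+1)r$ hyperplanes in general position in $\R^d$ can be split into $r$ groups of $d+1$ so that the simplices bounded by the groups share an interior point.
\end{thm}

\begin{thm}[The dual colorful Tverberg theorem]
\label{coltv}
Let $r$ be a prime power and $t\ge 2r-1$. Let hyperplanes in general position in $\R^d$ be given, $t$ in each of $d+1$ colors. Then there are $r$ disjoint groups, each with one hyperplane of every color, whose simplices share an interior point.
\end{thm}

For Theorems~\ref{trans}--\ref{coltv} we quote standard topological facts, stated where they are needed, and avoid the relative Euler classes of~\cite{karasev}. In Theorems~\ref{tv} and~\ref{coltv} the common point is a weighted least squares solution, a device used by Karasev and Matschke~\cite{km}. The idea of mapping degenerate solutions to a $(d-1)$-dimensional skeleton comes from~\cite{karasev}. Here the two are combined in one explicit equivariant map.

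Throughout, the given hyperplanes are written as
$$
h_i=\{x:\ell_i(x)=0\},\qquad \ell_i(x)=\ip{a_i}{x}-b_i .
$$

\section{Proof of the dual central point theorem}
\label{mainproof}

We use the no-retraction theorem in its usual form: \emph{if $Q\subset\R^d$ is a cube or a ball centered at $0$, then a continuous map $Q\to\R^d$ that is the identity on $\partial Q$ has a zero.}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n\le d+1$ any point on one of the hyperplanes will do, so let $n>d+1$. Let $D$ be the largest number such that all rays from some point meet at least $D$ hyperplanes. A common point of $d$ hyperplanes shows that $D\ge d$. We must prove that $n\le (d+1)D$.

Say that a vector $u$ \emph{leads away} from $h_i$ at $x$ if $\ell_i(x)\ip{a_i}{u}>0$. Call $u$ an \emph{exit} at $x$ if it leads away from all but at most $D$ hyperplanes.

\emph{Every point $x$ has an exit.} By the choice of $D$, the ray from $x$ in some direction $u$ misses all but at most $D$ hyperplanes. For each missed $h_i$ we have $\ell_i(x)\ne0$ and $\ell_i(x)\ip{a_i}{u}\ge0$. The normals orthogonal to $u$ are linearly independent, so a small change of $u$ makes all these inequalities strict.

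\emph{Far from the origin, $x$ is an exit at $x$.} The vector $x$ fails to lead away from $h_i$ at $x$ only if $\ip{a_i}{x}$ lies between $0$ and $b_i$. Any $d$ of these conditions define a bounded set. So on the boundary of a large cube $Q$ centered at $0$, fewer than $d$ of them hold at each point, and $d\le D$.

The hyperplanes cut $Q$ into convex polytopes. Take the barycentric subdivision of this decomposition, so that no $\ell_i$ changes sign on any simplex. At every vertex $p$ choose an exit $u(p)$, with $u(p)=p$ if $p\in\partial Q$, and extend $u$ affinely over the simplices. The resulting map is the identity on $\partial Q$, so it has a zero. Hence the vertices $p_0,\dots,p_d$ of some simplex satisfy
$$
0\in\operatorname{conv}\{u(p_0),\dots,u(p_d)\}.
$$

If $n>(d+1)D$, there is a hyperplane $h_i$ from which $u(p_j)$ leads away at $p_j$ for every $j$. The numbers $\ell_i(p_j)$ are then nonzero, and they have the same sign because $\ell_i$ does not change sign on the simplex. So the numbers $\ip{a_i}{u(p_j)}$ are all positive or all negative, which contradicts the inclusion above.
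\end{proof}

\section{Proofs of the theorems on measures}
\label{measures}

For a measure we average the exits instead of choosing them at vertices. Write a $(d-k-1)$-flat as $x+V^\perp$, where $V$ is a linear subspace of dimension $k+1$ and $x\in V$. For a unit vector $u\in V$ let $\varphi(V,x,u)$ be the $\mu$-measure of the $k$-flats that meet the half-flat $x+V^\perp+\{tu:t\ge0\}$. These are the flats whose orthogonal projection to $V$ meets the ray from $x$ in direction $u$.

\begin{lem}
\label{field}
For an absolutely continuous probability measure $\mu$ on $k$-flats there is a continuous map $(V,x)\mapsto s(V,x)\in V$ such that:

1) $s(V,x)=x$ whenever $|x|$ exceeds some constant;

2) if $s(V,x)=0$, then $\varphi(V,x,u)\ge 1/(k+2)$ for all $u$.
\end{lem}

\begin{proof}
Fix $(V,x,u)$. Almost every $k$-flat projects to a hyperplane of $V$ that avoids $x$ and is not parallel to $u$. Whether such a flat meets the half-flat is unaffected by small changes of $(V,x,u)$. So $\varphi$ is continuous, by dominated convergence.

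Call $u$ an \emph{exit} at $(V,x)$ if $\varphi(V,x,u)<1/(k+2)$, and let $C$ be the convex hull of the exits. Then $0\notin C$. Indeed, otherwise $0$ is a convex combination of $k+2$ exits, by Carath\'eodory's theorem. Every hyperplane of $V$ parallel to none of these exits meets one of the corresponding rays from $x$. So the $k+2$ values of $\varphi$ add up to at least $1$, which is false.

As $t\to+\infty$, the functions $\varphi(V,tu,u)$ decrease to $0$ on the compact space of pairs $(V,u)$. By Dini's theorem the convergence is uniform. Hence there is $R>0$ such that $x/|x|$ is an exit whenever $|x|\ge R$.

Take a continuous $\tau:[0,\infty)\to[0,1]$ equal to $0$ on $[0,R]$ and to $1$ on $[R+1,\infty)$, and put
$$
s(V,x)=\tau(|x|)\,x+\bigl(1-\tau(|x|)\bigr)\int \max\Bigl\{\frac1{k+2}-\varphi(V,x,u),\,0\Bigr\}\,u\,du,
$$
the integral being over the unit sphere of $V$. This map is continuous and satisfies 1). If there is an exit at $(V,x)$, then the integral is a positive multiple of a point of $C$, and so is $x$ when $\tau(|x|)>0$. The same then holds for $s(V,x)$, so $s(V,x)\neq0$. This proves 2).
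\end{proof}

\begin{proof}[Proof of Theorem~\ref{meas}]
Here $k=d-1$ and $V=\R^d$. The map $s$ is the identity on a large sphere, so it has a zero.
\end{proof}

For Theorem~\ref{trans} we need the fact behind the classical central transversal theorem~\cite{dolnikov,zv}: \emph{any $m-l$ continuous sections of the canonical bundle over the Grassmannian of $l$-dimensional subspaces of $\R^m$ have a common zero.}

\begin{proof}[Proof of Theorem~\ref{trans}]
Let $s_i$ be the map of Lemma~\ref{field} for $\mu_i$, and let $e=(0,\dots,0,1)\in\R^{d+1}$. The formula
$$
T=\{(y,-\ip{x}{y}) : y\in V\}
$$
identifies the pairs $(V,x)$ with the $(k+1)$-dimensional subspaces $T\subset\R^{d+1}$ not containing $e$. Let $P_T$ be the orthogonal projection onto $T$; it is injective on $V\times\{0\}$. Put
$$
\sigma_i(T)=P_T\bigl(s_i(V,x),0\bigr).
$$
Since $(x,1)\perp T$, we have $\sigma_i(T)=-P_Te$ outside a compact set of pairs $(V,x)$. This formula extends $\sigma_i$ continuously to the whole Grassmannian, with the nonzero value $-e$ at the subspaces containing $e$.

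The $d-k=(d+1)-(k+1)$ sections $\sigma_i$ have a common zero. It corresponds to a pair $(V,x)$ at which all $s_i$ vanish, and $L=x+V^\perp$ is the required flat.
\end{proof}

\section{Constructions for the Tverberg type theorems}
\label{constr}

The case $r=1$ is trivial, so let $r=p^\alpha\ge2$ and $G=(\mathbb Z_p)^\alpha$. We use the following form of Dold's theorem, which follows from the properties of Volovikov's index~\cite{volovikov} (see also~\cite[Section~5]{karasevtop}).

\begin{thm*}[Dold's theorem for $p$-tori]
Let $K$ and $Y$ be finite connected $G$-complexes. If $K$ is $m$-connected, $\dim Y\le m$, and no point of $Y$ is fixed by all of $G$, then there is no equivariant map $K\to Y$.
\end{thm*}

Let $N$ be the number of hyperplanes. Let $E$ be the set of nonnegative $N\times r$ matrices $w=(w_{ij})$ with entries adding up to $1$ and with at most one nonzero entry in each row. An entry $w_{ij}>0$ means that $h_i$ is put in group $j$ with that weight. The space $E$ is the join of $N$ sets of $r$ points. We index the columns by $G$, which then permutes them by translations.

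For Theorem~\ref{tv} put $K=E$. For Theorem~\ref{coltv} let $K\subset E$ consist of the matrices in which no column uses two hyperplanes of the same color; this is a join of $d+1$ chessboard complexes of size $t\times r$. In both cases $K$ is $G$-invariant and $\bigl((d+1)r-2\bigr)$-connected. In the second case this is because each chessboard complex is $(r-2)$-connected for $t\ge 2r-1$, see~\cite{blvz,matousek}.

For $w\in E$ choose a point $x(w)$ that minimizes
$$
q_w(x)=\sum_{i,j}w_{ij}\,\ell_i(x)^2,
$$
and put $y_{ij}(w)=w_{ij}\,\ell_i(x(w))$.

\begin{lem}
\label{ls}
The numbers $y_{ij}(w)$ do not depend on the choice of $x(w)$, are continuous in $w$, and satisfy $\sum_{i,j}y_{ij}(w)\,a_i=0$.
\end{lem}

\begin{proof}
The identity says that the gradient of $q_w$ vanishes at $x(w)$. On the open set where $w$ has at least $d$ nonzero entries, $q_w$ is strictly convex, so $x(w)$ is unique and continuous. If $w^0$ has fewer than $d$ nonzero entries, the corresponding hyperplanes have a common point $x^0$. Then for all $w$
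$$
\sum_{i,j}y_{ij}(w)^2\le q_w(x(w))\le q_w(x^0),
$$
and the right side is continuous in $w$ and vanishes at $w=w^0$.
\end{proof}

\section{Proofs of Theorems~\ref{tv} and~\ref{coltv}}
\label{tvproofs}

Any $d+1$ of the functions $\ell_i$ have no common zero, so some linear combination of them is identically $1$. Hence there is $\delta>0$ such that at every point at most $d$ of the numbers $|\ell_i|$ are less than $\delta$. For $w\in K$ define
\begin{align*}
z_j(w)&=\Bigl(\sum_i w_{ij}-\frac1r,\ \sum_i y_{ij}(w)\,a_i\Bigr)\in\R^{d+1},\\
c_{ij}(w)&=\max\{\delta w_{ij}-|y_{ij}(w)|,\,0\}=w_{ij}\max\{\delta-|\ell_i(x(w))|,\,0\}.
\end{align*}
By Lemma~\ref{ls}, the maps $z=(z_j)$ and $c=(c_{ij})$ are continuous and equivariant, and $z$ takes values in
$$
W=\Bigl\{(z_1,\dots,z_r):\sum_j z_j=0\Bigr\},\qquad \dim W=(d+1)(r-1).
$$
The matrix $c$ has at most $d$ nonzero entries, all in different rows. So it is a nonnegative multiple of a point of the $(d-1)$-skeleton $E^{(d-1)}$.

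Suppose that $z$ and $c$ never vanish together. Dividing the pair $(z,c)$ by $|z|+\sum c_{ij}$ gives an equivariant map from $K$ to the join
$$
Y=S(W)*E^{(d-1)},\qquad \dim Y=(d+1)(r-1)-1+d=(d+1)r-2,
$$
where $S(W)$ is the unit sphere of $W$. The complex $Y$ is connected. It has no fixed point: a fixed pair $(z,c)$ would have all $z_j$ equal and all rows of $c$ constant, which forces $z=0$ and $c=0$. This contradicts Dold's theorem.

So $z(w)=0$ and $c(w)=0$ for some $w\in K$. Put $x=x(w)$ and $F_j=\{i:w_{ij}>0\}$. The sets $F_j$ are disjoint. Since $z=0$, each of them is nonempty and
$$
\sum_{i\in F_j}y_{ij}\,a_i=0.
$$
Since $c=0$, we have $\ell_i(x)\ne0$, and hence $y_{ij}\neq0$, for all $i\in F_j$. Any $d$ normals are independent, so $|F_j|\ge d+1$. In Theorem~\ref{tv} the total number of hyperplanes forces equality, and the $F_j$ form a partition. In Theorem~\ref{coltv} the colors in $F_j$ are distinct, so $F_j$ has exactly one hyperplane of each color.

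Finally, the affine function $\sum_{i\in F_j}y_{ij}\ell_i$ has zero linear part. It is therefore a constant, namely $\lambda=\sum_{i\in F_j}w_{ij}\ell_i(x)^2>0$. The functions $y_{ij}\ell_i/\lambda$, $i\in F_j$, add up to $1$ and vanish on the respective hyperplanes, so they are the barycentric coordinates of the simplex bounded by the group $F_j$. They are all positive at $x$. Thus $x$ is interior to each of the $r$ simplices. \qed

\section{Some questions}
\label{questions}

Karasev~\cite{karasev} conjectured that Theorem~\ref{tv} holds for every $r$. Our proof does not settle this, since it needs the prime power hypothesis to apply Dold's theorem.

The central point theorem for points follows from Helly's theorem alone. Can the no-retraction theorem in Section~\ref{mainproof} also be replaced by a convexity argument?

\end{document}
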